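\documentclass[12pt]{article}
\usepackage[left=2.5cm,right=2cm,top=3cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\C{{\mathbb C}}
\def\H{{\mathcal H}}
\def\eps{\varepsilon}
\def\bu{\smallskip\noindent$\bullet$\,\,\,}
\def\step#1{\smallskip\noindent{\bf #1.}\,\,\,}

\title{On analyticity of Lelong level sets of pluriharmonic currents
on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact complex manifold, of any dimension and not
assumed to be K\"ahler. Let $T$ be a positive current of bidimension
$(p,p)$ on $X$ with $dd^cT\geqslant0$, and let $\nu(T,x)$ be its
Lelong number at $x$. We prove the Siu decomposition
$$
T=\sum_j\lambda_j[V_j]+T_0,
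$$
where the $V_j$ are compact $p$-dimensional subvarieties and
$\nu(T_0,\cdot)$ vanishes outside a set of zero $2p$-dimensional
measure. For $p=1$ we prove Siu's analyticity theorem in full: all the
sets $\{\nu(T,\cdot)\geqslant c\}$, $c>0$, are analytic. The
subvarieties are reconstructed from fibre sums like those of the generalized
argument principle.
\end{abstract}

\noindent{\bf Key words:}\,\,\,pluriharmonic currents, Lelong numbers,
Siu's theorem, non-K\"ahler manifolds, argument principle.

\noindent{\bf MSC:}\,\,\,32U25, 32U40, 32C30, 32J18.

\section{Introduction}

\subsubsection*{Statement}

\bu Let $X$ be a compact complex manifold of dimension $n$, and let
$1\leqslant p\leqslant n-1$. We normalize $d^c$ by
$dd^c=\frac i2\partial\bar\partial$. A current is {\it positive} if it
is nonnegative on strongly positive test forms; this is the weakest of
the usual notions. A positive current $T$ of bidimension $(p,p)$ is
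called {\it psh} if $dd^cT\geqslant0$, and {\it pluriharmonic} if
$dd^cT=0$. In local coordinates, its trace measure and its {\it Lelong
number} are
\begin{equation}\label{Lelong}
\sigma_T:=\frac1{p!}\,T\wedge(dd^c|z|^2)^p,\qquad
\nu(T,x):=\lim_{r\to0}\frac{\sigma_T(B(x,r))}{\alpha_p\,r^{2p}},
\end{equation}
where $\alpha_p$ is the volume of the unit ball of $\C^p$. We put
$E_c(T):=\{x\,|\,\nu(T,x)\geqslant c\}$ for $c>0$.

For closed $T$, Siu \cite{Siu} proved that the sets $E_c(T)$ are
analytic and that the $p$-dimensional subvarieties which they contain
split off from $T$. His theorem is local. Its local analogue for
pluriharmonic currents is false, as one sees by multiplying a
subvariety by a nonconstant positive pluriharmonic function. The
question is whether compactness of $X$ restores it.

This question is especially natural when $X$ is not K\"ahler. The
obstructions to a K\"ahler metric found by Harvey and Lawson
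\cite{HL83} are pluriharmonic currents of bidimension $(1,1)$. So are
the harmonic currents of foliations by curves \cite{BS}.

\bu Extending Siu's theory involves three problems:

{\bf i}\,\,\,\,\,\,to show that Lelong numbers exist and do not depend
on coordinates,

{\bf ii}\,\,\,\,\,to split off the compact $p$-dimensional
subvarieties, leaving a remainder whose Lelong numbers vanish almost
everywhere for the Hausdorff measure $\H^{2p}$,

{\bf iii}\,\,\,to prove that the sets $E_c(T)$ are analytic.

\noindent Problem {\bf i} was solved by Skoda \cite{Sk} and by
Alessandrini and Bassanelli \cite{AB}. Dinh and Lawrence \cite{DL}
proved that a psh current is carried by a subvariety if its Lelong
numbers are bounded away from zero on a dense subset of its support.
The closest result to ours is the recent theorem of Dinh, D.-B.~Nguyen
and V.-A.~Nguy\^en \cite{DNN}, who solved {\bf ii} and {\bf iii} for
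pluriharmonic currents of every bidimension on compact {\it K\"ahler}
manifolds. Their proof relies on density currents and on the duality
between the pseudoeffective and movable cones \cite{Tos}, so the
K\"ahler hypothesis is essential to it.

Here we work on an arbitrary compact complex manifold. We solve
{\bf ii} for all $p$, and {\bf iii} for $p=1$.

\subsubsection*{Fibre sums}

\bu One step of our proof resembles the way in which Belishev and Korikov
\cite{BK} recover a Riemann surface $M$ from its boundary. For
holomorphic functions $w$ and $f$ on $M$, they use the generalized
argument principle
\begin{equation}\label{GAP}
\frac1{2\pi i}\int_{\partial M}\frac{f\,dw}{w-z}
=\sum_{x\in w^{-1}(z)}f(x)=:J_f(z),
\end{equation}
where points are counted with multiplicity. The number $J_1$ of sheets
is an integer, and therefore rigid. Once it is fixed, the other {\it
fibre sums} $J_f$ give the coordinates of the points of the surface.

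We use similar sums to construct a variety whose existence is not known
in advance. For a psh current whose Lelong number is one almost
everywhere, $J_1$ is subharmonic and integer-valued, hence constant.
This forces the $J_f$ to be holomorphic, and they give the equations of
the variety. For a general psh current the multiplicities are arbitrary
nonnegative numbers, and there may be no sheets at all. The main work
is to bring the multiplicities to the values $0$ and $1$.

\subsubsection*{Main result}

\begin{theorem}\label{T1}
Let $T$ be a psh current of bidimension $(p,p)$ on a compact complex
manifold $X$. Then
\begin{equation}\label{dec}
T=\sum_j\lambda_j[V_j]+T_0,
\end{equation}
where the $V_j$ form an at most countable family of distinct
irreducible compact $p$-dimensional subvarieties, $\lambda_j>0$,
$\sum_j\lambda_j<\infty$, and $T_0$ is a psh current such that
$\H^{2p}(\{\nu(T_0,\cdot)>0\})=0$.
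\end{theorem}

\begin{theorem}\label{T2}
Let $T$ be a pluriharmonic current of bidimension $(1,1)$ on a compact
complex manifold $X$. For every $c>0$ the set $E_c(T)$ is analytic. It
is the union of a finite set and of the finitely many curves $V_j$ with
$\lambda_j\geqslant c$. The set $E_c(T_0)$ is finite.
\end{theorem}

One consequence is that the boundary integrals which count zeros in the
argument principle detect compact curves.

\begin{corollary}\label{Cor}
Let $\omega$ be a Hermitian form on $X$, let $\Sigma\subset X$ be a
connected locally closed smooth complex curve, and let
$\Delta\Subset\Sigma$ be a nonempty domain with smooth boundary. Then
$\Sigma$ is contained in a compact curve if and only if
\begin{equation}\label{count}
\sup\Big\{\int_{\partial\Delta}d^cu\ \Big|\
u\in C^\infty(X;\mathbb R),\ \omega+dd^cu\geqslant0\Big\}<\infty .
\end{equation}
\end{corollary}

The plan of the proof is as follows.

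\bu In Section \ref{S2} we prove a local statement: if $T$ is psh, then
so is $\nu(T,\cdot)\,T$. In other words, multiplicities may be squared.
This comes from an inequality for $T\otimes T$, which is a local
relative of the energy estimate of Forn\ae ss and Sibony \cite{FS}. Its
kernel is that of Skoda's potential.

\bu In Section \ref{S3} we square repeatedly. In the limit only the
points of maximal multiplicity survive, and by compactness they carry
positive mass. The fibre sums turn them into a subvariety, which we
subtract from $T$. This gives Theorem \ref{T1}.

\bu In Section \ref{S4} we return to the inequality for $T\otimes T$,
with a weight that almost vanishes at $N$ points of $E_c(T_0)$. One
side is at least a constant times $N$, and the other is $o(N)$. This
gives Theorem \ref{T2}.

\section{The current $\nu T$}\label{S2}

\subsubsection*{Preliminaries}

\bu In this section $T$ is a psh current near a closed ball of $\C^n$.
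We write $\sigma=\sigma_T$, $\nu=\nu(T,\cdot)$ and $T=A\sigma$, where
$A$ is a bounded Borel field of $(p,p)$-vectors. We use two known
facts.

(P1) The ratio in (\ref{Lelong}) is nondecreasing in $r$ \cite{Sk}, and
its limit does not depend on the coordinates \cite{AB}. Hence $\nu$ is
upper semicontinuous, and $\sigma(B(x,r))\leqslant Cr^{2p}$ locally
uniformly.

(P2) By the Lebesgue--Besicovitch theorem, for a bounded Borel function
$f$ we have
$$
\frac1{\alpha_pr^{2p}}\int_{B(x,r)}f\,d\sigma\underset{r\to0}
\longrightarrow f(x)\nu(x)\qquad\text{for $\sigma$-a.e. }x.
$$
In particular, if $fT$ is psh, then $\nu(fT,\cdot)=f\nu$ holds
$\sigma$-a.e.

\begin{lemma}\label{L1}
The set $E:=\{\nu>0\}$ is countably $2p$-rectifiable, its tangent
planes are complex almost everywhere, and $1_ET=\nu\,[E]$. Here $[E]$
denotes integration over $E$ with the complex orientation.
\end{lemma}

\begin{proof}
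By (P2), the measure $1_E\sigma$ has the positive finite density $\nu$
at almost all of its points. By Preiss's theorem \cite{Pr}, such a
measure is the restriction of $\nu\H^{2p}$ to a countably rectifiable
set. This set can be taken to be $E$, because $\sigma$-null subsets of
$E$ are $\H^{2p}$-null \cite[2.10.19]{Fe}.

At almost every $x\in E$, the dilations of $T$ about $x$ converge to
$T_\infty=\nu(x)A(x)\,\H^{2p}|_P$, where $P$ is the tangent plane. The
limit is psh, so $dd^cT_\infty$ has measure coefficients carried by
$P$. Let $\ell$ be a real linear form vanishing on $P$, let $\gamma$ be
a constant strongly positive $(p-1,p-1)$-form, and let $\phi$ be a test
function. Then
$$
0=\langle dd^cT_\infty,\phi\,\ell^2\gamma\rangle
=\langle T_\infty,\phi\ i\,\partial\ell\wedge\bar\partial\ell
\wedge\gamma\rangle .
$$
Thus $\partial\ell$ lies in the kernel of the nonnegative Hermitian
form $(u,v)\mapsto\langle A(x),iu\wedge\bar v\wedge\gamma\rangle$.
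The forms $\gamma$ span all $(p-1,p-1)$-forms, so $A(x)$ annihilates
every form divisible by $\partial\ell$ or $\bar\partial\ell$. Hence
$A(x)$ is a $(p,p)$-vector of the complex subspace $P\cap iP$. Since
its trace is one, $P=iP$ and $A(x)$ is the unit vector orienting $P$.
\end{proof}

\subsubsection*{Two-point inequality}

\bu In this subsection and the next, $p=1$. Diagonalizing $A$, we get a
positive measure $m$ on pairs $(x,\xi)$, where $\xi\in\C^n$ is a unit
vector, such that $m$ projects to $\sigma$ and
$$
\langle T,dd^cu\rangle=\int u_{\xi\bar\xi}\,dm,\qquad
u_\xi:=\sum_j\xi_j\partial_ju,\quad
u_{\xi\bar\xi}:=\sum_{j,l}\xi_j\bar\xi_l\,\partial_j\bar\partial_lu .
$$
Let $m_x$ be the conditional probability law of $\xi$ given $x$. The
sign $\iint$ without a measure means integration over $(x,\xi;y,\eta)$
with respect to $m\otimes m$. With
$\langle\xi,\eta\rangle=\sum\xi_j\bar\eta_j$, put
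\begin{gather*}
z=x-y,\qquad\kappa=\langle\xi,\eta\rangle,\qquad
a=|\xi\wedge\eta|=(1-|\kappa|^2)^{1/2},\qquad
b=|z\wedge\xi|+|z\wedge\eta|,\\
D=\sum_j\xi_j\partial_{x_j},\qquad D'=\sum_j\eta_j\partial_{y_j}.
\end{gather*}

\bu A {\it weight} is a smooth function $\psi>0$ such that $\log\psi$
is plurisubharmonic. Given a weight and a test function
$\chi\geqslant0$, put
$$
\rho=|z|^2+\psi(x)+\psi(y),\qquad k=\rho^{-1},\qquad q=\chi(x)\chi(y).
$$
The Levi matrix of $\rho$ on the pair of vectors $(\xi,0),(0,\eta)$ is
$$
G=\begin{pmatrix}g&-\kappa\\-\bar\kappa&g'\end{pmatrix},\qquad
g=1+\psi_{\xi\bar\xi}(x),\quad g'=1+\psi_{\eta\bar\eta}(y).
$$
Let $H$ be the corresponding Levi matrix of $\log\rho$. It is
nonnegative, because $\rho$ is a sum of functions with
plurisubharmonic logarithms. Finally, set
\begin{align*}
L&=g'D\bar D+gD'\bar D'+\bar\kappa\,D\bar D'+\kappa\,D'\bar D,\\
\mathcal C&=2\,{\rm Re}\big[(g'Dk+\kappa D'k)\,\bar Dq
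+(gD'k+\bar\kappa Dk)\,\bar D'q\big].
\end{align*}

\begin{lemma}\label{L2}
For every weight and every $\chi$,
\begin{equation}\label{two}
0\leqslant2\iint q\det H\leqslant\iint(k\,Lq+\mathcal C).
\end{equation}
\end{lemma}

\begin{proof}
\step1 We claim that $\iint LF\geqslant0$ for $F=qk$. For fixed
$(y,\eta)$, the number $g'$ is positive and does not depend on $x$, and
$$
\int D\bar DF\,dm(x,\xi)=\langle dd^cT,F(\cdot,y)\rangle\geqslant0.
$$
The second term of $L$ is treated in the same way. Define distributions
$\theta_l$ by $\langle\theta_l,u\rangle=\int u_\xi\,\bar\xi_l\,dm$.
Then
$$
\iint\bar\kappa\,D\bar D'F=\sum_l\langle\theta_l\otimes\bar\theta_l,
F\rangle\geqslant0,
$$
because $F$ is a smooth positive definite kernel:
$$
F(x,y)=\int_0^\infty e^{-t|x-y|^2}\,(\chi e^{-t\psi})(x)\,
(\chi e^{-t\psi})(y)\,dt .
$$
The last term of $LF$ is the conjugate of the third one.

\step2 Let $v$ be the column $(D\rho,D'\rho)$. Then
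$H=kG-k^2vv^*$, and the Levi matrix of $k$ is $-k^2G+2k^3vv^*$. The
operator $L$ takes the trace of the product of a Levi matrix with the
adjugate ${\rm adj}\,G$. Therefore
\begin{equation}\label{det}
\det H=k^2\det G-k^3\,v^*({\rm adj}\,G)v=-\tfrac12Lk .
\end{equation}
By the Leibniz rule, $LF=qLk+kLq+\mathcal C$, and (\ref{two}) follows.
\end{proof}

To estimate $\mathcal C$ we shall use the identity
\begin{equation}\label{cross}
g'Dk+\kappa D'k=-k^2\big[\langle\xi-\kappa\eta,z\rangle
+\psi_{\eta\bar\eta}(y)\langle\xi,z\rangle+g'\psi_\xi(x)
+\kappa\psi_\eta(y)\big]
\end{equation}
and the symmetric one. The vector $\xi-\kappa\eta$ is orthogonal to
$\eta$ and has length $a$. Also, $|\nabla\chi|^2\leqslant C\chi$ holds
for a nonnegative test function. Hence
\begin{equation}\label{ab}
|\langle\xi-\kappa\eta,z\rangle|\leqslant ab,\qquad
|\nabla q|\leqslant C\sqrt q .
\end{equation}

\subsubsection*{Constant weight}

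Take $\psi=\eps^2/2$, $0<\eps\leqslant1/2$, so that $k$ becomes
$k_\eps:=(|z|^2+\eps^2)^{-1}$. Put $t=\log(1/\eps)$. By (P1), (P2) and
integration by parts in the radius, for a bounded compactly supported
Borel function $f_2$ the quantity
$(2\pi t)^{-1}\int k_\eps f_2(y)\,d\sigma(y)$ is locally uniformly
bounded and tends to $f_2(x)\nu(x)$ for $\sigma$-a.e. $x$. If $f_1$ is
another such function, dominated convergence gives
\begin{equation}\label{limit}
\frac1{2\pi t}\iint k_\eps\,f_1(x)f_2(y)\underset{\eps\to0}
\longrightarrow\int f_1f_2\,\nu\,d\sigma .
\end{equation}

\begin{lemma}\label{L3}
Let $T$ be a psh current of bidimension $(1,1)$.

{\rm i.} For every $\chi$, we have
$I_\eps:=\iint\sqrt q\,ab\,k_\eps^2=o(t)$ as $\eps\to0$.

{\rm ii.} The current $\nu T$ is psh.
\end{lemma}

\begin{proof}
\step1 Let $K={\rm supp}\,\chi$, and let $\zeta\geqslant0$ be a cutoff
equal to one near $K$. For $x\in K$, the function
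$u(y)=\log(|x-y|^2+\eps^2)$ satisfies
$u_{\eta\bar\eta}\geqslant|z\wedge\eta|^2k_\eps^2$. It is bounded from
above and $dd^cT\geqslant0$, so
$\langle T,dd^c(\zeta u)\rangle\leqslant C$. The terms containing
derivatives of $\zeta$ are bounded uniformly in $x$ and $\eps$. Let
$\eps\to0$, integrate over $x\in K$, and use symmetry. We obtain
\begin{equation}\label{cone}
\mu(\delta):=\iint_{x,y\in K,\ 0<|z|<\delta}\frac{b^2}{|z|^4}<\infty,
\qquad\text{hence}\quad\mu(\delta)\underset{\delta\to0}
\longrightarrow0 .
\end{equation}

\step2 For the constant weight, $\det G=a^2$ and
$$
v^*({\rm adj}\,G)v=|\langle\xi,z\rangle\eta-\langle\eta,z\rangle\xi|^2
\leqslant a^2|z|^2.
$$
Thus (\ref{det}) gives $\det H\geqslant\eps^2a^2k_\eps^3$. By
(\ref{cross}) and (\ref{ab}), $\iint|\mathcal C|\leqslant CI_\eps$.
Put $W(t):=\iint q\,a^2k_\eps^2$. The Cauchy--Schwarz inequality and
(\ref{cone}) give
\begin{equation}\label{CS}
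I_\eps\leqslant C\sqrt{W},\qquad
I_\eps\leqslant\sqrt{\mu(\delta)\,W}+C_\delta\quad(\delta>0).
\end{equation}
Since $\iint k_\eps|Lq|\leqslant Ct$, Lemma \ref{L2} yields
$$
\frac{dW}{dt}=4\iint q\,\eps^2a^2k_\eps^3\leqslant C\big(t+\sqrt W\big).
$$
As $W$ is nondecreasing, $W\leqslant C(1+t^2+t\sqrt W)$, that is,
$W=O(t^2)$. Now the second inequality in (\ref{CS}) proves i.

\step3 By i and (\ref{two}),
$\liminf t^{-1}\iint k_\eps Lq\geqslant0$. Here
$$
Lq=\chi_{\xi\bar\xi}(x)\chi(y)+\chi(x)\chi_{\eta\bar\eta}(y)
+2\,{\rm Re}\sum_l\chi_\xi(x)\bar\xi_l\ \overline{\chi_\eta(y)\bar\eta_l}.
$$
Put $h(x)=\int\chi_\xi(x)\,\bar\xi\,dm_x(\xi)\in\C^n$, so that
$|h|^2\leqslant\int|\chi_\xi|^2dm_x$. Average over $\xi$ and $\eta$ and
apply (\ref{limit}). This gives
$$
0\leqslant2\int\nu\,\chi\chi_{\xi\bar\xi}\,dm+2\int\nu|h|^2d\sigma
\leqslant\int\nu\,(\chi^2)_{\xi\bar\xi}\,dm
=\langle\nu T,dd^c\chi^2\rangle .
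$$
Every test function $\phi\geqslant0$ is a $C^2$ limit of such squares:
take $\chi=\zeta\sqrt{\phi+\delta}$ with a cutoff $\zeta$ equal to one
on ${\rm supp}\,\phi$, and let $\delta\to0$. This proves ii.
\end{proof}

\subsubsection*{Higher bidimension}

\begin{proposition}\label{P1}
If $T$ is a psh current of bidimension $(p,p)$, then so is $\nu T$.
\end{proposition}

\begin{proof}
Let $p\geqslant2$. We reduce to Lemma \ref{L3} by slicing, and restrict
$\sigma$ to a ball on which the bound in (P1) is uniform.

\step1 Let $\pi:\C^n\to\C^{p-1}$ be given by $p-1$ orthonormal linear
forms, and let $\gamma$ be the pullback of the volume form. Such
$\gamma$ generate the cone of constant strongly positive
$(p-1,p-1)$-forms. By continuity, it suffices to prove that
$\nu\,T\wedge\gamma$ is psh for almost all $\pi$, with respect to the
unitarily invariant probability measure $d\pi$.

We need the standard slicing estimate (cf.
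\cite[Chapters 9, 10]{Ma}). Let $F$ be a Borel set and
$\tau=1_F\sigma$. For almost all $\pi$, the measure $\pi_*\tau$ is
absolutely continuous, so that $\tau=\int\tau_s\,ds$ with $\tau_s$
carried by $\pi^{-1}(s)$, and
\begin{equation}\label{slice}
\int\!\!\int\!\!\int\tau_s(B(x,r))\,d\tau_s(x)\,ds\,d\pi\leqslant
C\int\!\!\int_{|x-y|<r}\frac{d\tau(x)\,d\tau(y)}{|x-y|^{2p-2}} .
\end{equation}
Indeed, the probability that $|\pi(x-y)|<\delta$ is at most
$C(\delta/|x-y|)^{2p-2}$, and the right side of (\ref{slice}) is finite
by (P1). By Fatou's lemma, $\pi_*\tau$ has finite lower density almost
everywhere with respect to itself, which gives absolute continuity.
Next, $\tau_s$ is the weak limit of the normalized restrictions of
$\tau$ to $\{|\pi-s|<\delta\}$, and Fatou's lemma gives (\ref{slice}).

\step2 Write $T\wedge\gamma=\int S_s\,ds$, where $S_s$ is the positive
current of bidimension $(1,1)$ obtained by multiplying the slice
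$\sigma_s$ by the contraction of $A$ with $\gamma$. For nonnegative
test functions $\phi$ on $\C^n$ and $\zeta$ on $\C^{p-1}$, we have
$dd^c(\phi\cdot\zeta\circ\pi)\wedge\gamma
=(\zeta\circ\pi)\,dd^c\phi\wedge\gamma$. Hence
$\int\zeta(s)\langle S_s,dd^c\phi\rangle\,ds\geqslant0$. Using a
countable dense family of functions $\phi$, we see that $S_s$ is psh
for almost all $s$.

\step3 We claim that, for almost all $\pi$ and $s$,
\begin{equation}\label{same}
\nu(S_s,x)=\nu(T,x)\qquad\text{for $\sigma_{S_s}$-a.e. }x.
\end{equation}
By Lemma \ref{L1} and the coarea formula \cite[3.2.22]{Fe}, the measure
$1_E\sigma_{S_s}$ is the restriction of $\nu\H^2$ to the rectifiable
set $E\cap\pi^{-1}(s)$. Its density is $\nu$ almost everywhere. So
(P2), applied to $S_s$, gives (\ref{same}) on $E$.

By Egorov's theorem, the complement of $E$ is covered, up to a
$\sigma$-null set, by countably many compact sets $F$ on each of which
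$\sigma(B(x,r))=o(r^{2p})$ uniformly. For such an $F$, the right side
of (\ref{slice}) is $o(r^2)$. By Fatou's lemma,
$\liminf_{r\to0}r^{-2}\tau_s(B(x,r))=0$ for $\tau_s$-a.e. $x$ and
almost all $\pi,s$. Since $1_F\sigma_{S_s}\leqslant C\tau_s$, property
(P2) for $S_s$ shows that $\nu(S_s,\cdot)=0$ almost everywhere on $F$.
This proves (\ref{same}).

Thus $\nu\,T\wedge\gamma=\int\nu(S_s,\cdot)\,S_s\,ds$, which is psh by
Lemma \ref{L3}.
\end{proof}

\section{Analyticity in the top dimension}\label{S3}

\subsubsection*{Reconstruction via fibre sums}

The next lemma is a case of the theorem of Dinh and Lawrence \cite{DL};
for closed currents it goes back to King \cite{Ki}. We prove it
directly, with fibre sums like those in (\ref{GAP}).

\begin{lemma}\label{L4}
Let $R$ be a psh current of bidimension $(p,p)$ with $\nu(R,\cdot)=1$
$\sigma_R$-a.e. Then $R=[V]$ for an analytic set $V$ of pure dimension
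$p$.
\end{lemma}

\begin{proof}
\step1 By upper semicontinuity, $\nu(R,\cdot)\geqslant1$ on the whole
support $E$ of $R$. By Lemma \ref{L1}, $R=[E]$, and $E$ has locally
finite $\H^{2p}$-measure.

Fix a point of $E$. Since $\H^{2p+1}(E)=0$, almost every complex
$(n-p)$-plane through this point meets $E$ in a set of zero length
\cite{Sh}. By Fubini's theorem, almost every such plane is also
transversal to almost all tangent planes of $E$. So we can choose
coordinates $(z,w)\in\C^p\times\C^{n-p}$ and a product of balls
$B'\times B''$ around our point with two properties. First, $E$ misses
$\overline{B'}\times\partial B''$. Second, the projection $\pi(z,w)=z$
is injective on almost all tangent planes of $E$.

We work in $B'\times B''$. For a holomorphic polynomial $f$, put
$$
J_f(z):=\sum_{x\in E\cap\pi^{-1}(z)}f(x).
$$
By the area formula, the sum is finite for almost all $z$, and
$J_f=\pi_*(fR)$.

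\step2 Let $\gamma_j$ be the product of the forms
$\frac i2dz_l\wedge d\bar z_l$ over $l\ne j$. Then
$$
\partial_j\bar\partial_jJ_1=\pi_*(dd^cR\wedge\gamma_j)\geqslant0 .
$$
So $J_1$ is a nonnegative subharmonic function. It is therefore locally
bounded and belongs to $W^{1,2}_{\rm loc}$. Being integer-valued, it
equals a constant $d$ almost everywhere. It follows that the positive
measures $dd^cR\wedge\gamma_j$ vanish.

\step3 On a tangent plane of $E$, write $\partial f=\sum_jf_j\,dz_j$,
and let $K_j(z)$ be the sum of $f_j$ over the fibre. Then
$K_j\in L^2_{\rm loc}$. Indeed, $|K_j|^2\leqslant d\sum|f_j|^2$, where
the sum is over the fibre, and the integral of this sum is the integral
of $\frac i2\partial f\wedge\overline{\partial f}\wedge\gamma_j$ over
$E$. For a test function $\phi(z)$, step 2 gives
$$
0=\langle R,dd^c(\phi f)\wedge\gamma_j\rangle
=\int_{B'}\big(J_f\,\partial_j\bar\partial_j\phi
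+K_j\,\bar\partial_j\phi\big).
$$
Hence $\sum_j\partial_j\bar\partial_jJ_f=\sum_j\bar\partial_jK_j$, and
$J_f\in W^{1,2}_{\rm loc}$ by elliptic regularity.

Up to a null set, $E$ is a countable disjoint union of Borel pieces of
$C^1$ graphs over the $z$-space, with complex tangent planes at the
points of the pieces. So almost all of $B'$ splits into countably many
Borel sets, over each of which the same $d$ graphs occur. On such a
set, $J_f$ coincides with a $C^1$ function whose $\bar\partial$
vanishes there. Gradients of Sobolev functions agree almost everywhere
on a set where the functions agree. Thus $\bar\partial J_f=0$, and
$J_f$ is holomorphic.

\step4 Let $\ell(w)$ be a linear form. By Newton's identities, the
coefficients of
$$
P_\ell(z,\lambda)=\prod_{(z,w)\in E}(\lambda-\ell(w))
$$
are polynomials in $J_\ell,\dots,J_{\ell^d}$. So they agree with
holomorphic functions outside a null set of $z$, which can be chosen
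independently of $\ell$. The equations $P_\ell(z,\ell(w))=0$, taken for
all $\ell$, define an analytic set $V$ with finite fibres. Its fibres
coincide with those of $E$ for almost all $z$. In both $V$ and $E$, the
preimage of a null set is $\H^{2p}$-null. Hence $R=[E]=[V]$, where we
keep only the $p$-dimensional components of $V$.
\end{proof}

\subsubsection*{Completing the proof of Theorem \ref{T1}}

\bu Fix a Hermitian metric on $X$ to measure masses, and a finite
atlas. By (P1) and compactness, there is $c_X>0$ with the following
property:
\begin{equation}\label{mass}
\text{a psh current with Lelong number $\geqslant1/2$ at some point has
mass $\geqslant c_X$.}
\end{equation}
The function $\nu=\nu(T,\cdot)$ is bounded on $X$. Let $M_1$ be its
essential supremum with respect to the mass measure of $T$, and suppose
that $M_1>0$. Put
$$
R_0=T/M_1,\qquad R_{l+1}=\nu(R_l,\cdot)\,R_l .
$$
All these currents are psh by Proposition \ref{P1}. By (P2),
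$$
R_l=(\nu/M_1)^{2^l-1}\,T/M_1,\qquad
\nu(R_l,\cdot)=(\nu/M_1)^{2^l}\quad\text{a.e.}
$$
The essential supremum of $\nu(R_l,\cdot)$ is one, so the mass of $R_l$
is at least $c_X$. The currents $R_l$ decrease to
$R=1_{\{\nu=M_1\}}T/M_1$. Thus $R$ is psh, has mass at least $c_X$, and
has Lelong number one almost everywhere. By Lemma \ref{L4}, $R=[Y_1]$
for a compact analytic set $Y_1$ of pure dimension $p$.

\bu The current $T-M_1[Y_1]=1_{\{\nu\ne M_1\}}T$ is positive. It is psh
because $[Y_1]$ is closed. Repeating the construction, we obtain
numbers $M_1\geqslant M_2\geqslant\dots$ and analytic sets
$Y_1,Y_2,\dots$ without common components. We stop if some $M_i$
vanishes.

By (\ref{mass}), each irreducible component has volume at least $c_X$.
List the components as $V_j$, with coefficients $\lambda_j$ equal to
the corresponding $M_i$. Then $c_X\sum\lambda_j$ does not exceed the
mass of $T$. In particular, $M_i\to0$ if the process is infinite. The
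remainder $T_0=T-\sum\lambda_j[V_j]$ is therefore the restriction of
$T$ to $\{\nu=0\}$. It is psh, and $\nu(T_0,\cdot)=0$ holds
$\sigma_{T_0}$-a.e. By Lemma \ref{L1} applied to $T_0$, the set
$\{\nu(T_0,\cdot)>0\}$ is $\H^{2p}$-null.

{\it Theorem \ref{T1} is proved.}

\section{Analyticity at the remaining points}\label{S4}

Now $p=1$. The set $E_c(T_0)$ has zero area, and we have to show that
it is finite. This is a local fact.

\begin{lemma}\label{L5}
Let $T$ be a psh current of bidimension $(1,1)$ on an open subset of
$\C^n$, with $\nu(T,\cdot)=0$ $\sigma_T$-a.e. Then, for every $c>0$,
the set $E_c(T)$ has no accumulation points in this open set.
\end{lemma}

\subsubsection*{Weights}

\bu Suppose that distinct points $x_j\in E_c(T)$ converge to a point of
the open set. After a translation and a dilation, we may assume that
$T$ is defined near the closed unit ball and that $|x_j|<1/16$ for all
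$j$. Fix $\chi\geqslant0$ equal to one on $B(0,1/4)$ and supported in
$B(0,1/2)$. For an integer $N\geqslant1$ and $0<r<1/16$, take the
weight
$$
\psi(x)=\prod_{j=1}^N\big(|x-x_j|^2+r^2\big)^{1/2}.
$$
Below, $C$ does not depend on $N$ or $r$. The terms $O(1)$, $o(1)$ and
$o(N)$ refer to $N\to\infty$ and are uniform in $r$.

\bu On the ball $\{|x|\leqslant1/2\}$, each factor of $\psi$ is
$1$-Lipschitz and smaller than $e^{-1/2}$. On the shell
$\Omega=\{1/8\leqslant|x|\leqslant1/2\}$, each factor is at least
$1/16$. Put $\eps=4^{-N}$. Then
\begin{align}
&\psi\leqslant e^{-N/2},\qquad|\nabla\psi|\leqslant C
&&\text{for }|x|\leqslant1/2,\label{w1}\\
&\psi\geqslant\eps^2,\qquad|\nabla\psi|\leqslant CN\psi,\qquad
|\nabla^2\psi|\leqslant CN^2\psi&&\text{on }\Omega.\label{w2}
\end{align}
Expanding the left side of
$\langle T,dd^c(\chi\psi)\rangle=\langle dd^cT,\chi\psi\rangle$ and
using (\ref{w1}), we also get
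\begin{equation}\label{w3}
\int\chi\,\psi_{\xi\bar\xi}\,dm\leqslant C .
\end{equation}

\subsubsection*{Estimates}

\begin{proof}[Proof of Lemma \ref{L5}]
We compare the two sides of (\ref{two}) for this weight.

\step1 Fix $N$ and $j\leqslant N$, and put
$\delta_j=\prod_{i\leqslant N,\,i\ne j}|x_j-x_i|>0$. In the variables
$x=x_j+rx'$, $y=x_j+ry'$, we have
$$
\frac{\rho}{\delta_jr}\underset{r\to0}\longrightarrow
\sqrt{1+|x'|^2}+\sqrt{1+|y'|^2}
$$
in $C^2$ on $\{|x'|\leqslant1,\,|y'|\leqslant1\}$. The logarithm of the
limit is strictly plurisubharmonic. So, for small $r$, we have
$\det H\geqslant c_0r^{-4}$ on $B(x_j,r)\times B(x_j,r)$, where $c_0>0$
depends only on $n$. By (P1), $\sigma(B(x_j,r))\geqslant\pi cr^2$. The
$N$ balls are disjoint for small $r$, and $\det H\geqslant0$
everywhere. Hence, for each $N$ and all sufficiently small $r$,
\begin{equation}\label{lower}
\iint q\det H\geqslant c_0\pi^2c^2N .
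\end{equation}

\step2 The function $kLq+\mathcal C$ vanishes unless
$|x|,|y|\leqslant1/2$ and at least one of $|x|,|y|$ is
$\geqslant1/4$. Consider first the pairs with $|x|\geqslant1/4$ and
$|y|<1/8$. For them $\rho\geqslant1/64$, and the derivatives of $\chi$
at $y$ vanish. By (\ref{w1}),
$$
|kLq+\mathcal C|\leqslant C\big(1+\psi_{\eta\bar\eta}(y)\big).
$$
By (\ref{w3}), these pairs contribute $O(1)$. The same holds with $x$
and $y$ interchanged.

\step3 It remains to consider $x,y\in\Omega$. Here $k\leqslant k_\eps$,
and $g,g'$ are bounded by (\ref{w1}) and (\ref{w2}). Put
$s=\psi(x)+\psi(y)$. From (\ref{cross}), (\ref{ab}) and (\ref{w2}) we
obtain
$$
|kLq+\mathcal C|\leqslant C\big(k_\eps+\sqrt q\,ab\,k_\eps^2
+N^2s|z|k^2+Nsk^2\big).
$$
Recall that $\log(1/\eps)=N\log4$. Since $\nu=0$ almost everywhere,
(\ref{limit}) shows that the integral of the first term is $o(N)$. The
integral of the second term is $o(N)$ by Lemma \ref{L3}, i. The third
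term is at most $N^2\sqrt s\,k\leqslant Ck_\eps$, because
$\sqrt s\,|z|\leqslant\rho$ and $s\leqslant2e^{-N/2}$.

For the fourth term, note that
$$
sk^2\leqslant\frac{\psi(x)}{(|z|^2+\psi(x))^2}
+\frac{\psi(y)}{(|z|^2+\psi(y))^2}.
$$
By (P1), the functions
$$
e_N(x):=\sup_{0<u\leqslant e^{-N/2}}\ \int_{|y|\leqslant1/2}
\frac{u\,d\sigma(y)}{(|x-y|^2+u)^2}
$$
are uniformly bounded on $\Omega$, and they tend to zero at every point
where $\nu(x)=0$. Hence, by dominated convergence,
$$
\iint_{x,y\in\Omega}sk^2\leqslant2\int_\Omega e_N\,d\sigma=o(1).
$$

\step4 Steps 2 and 3 show that the right side of (\ref{two}) is $o(N)$,
uniformly in $r$. For large $N$ this contradicts (\ref{lower}).
\end{proof}

\subsubsection*{Completing the proof of Theorem \ref{T2}}

\bu Write $T=T_1+T_0$, where $T_1=\sum\lambda_j[V_j]$ is as in
(\ref{dec}). By Lemma \ref{L5} and compactness, $E_\delta(T_0)$ is
finite for every $\delta>0$.

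Fix $c>0$. Since $\sum\lambda_j<\infty$, there is $c'\in(0,c)$ such
that no $\lambda_j$ lies in $[c',c)$. Let $Y$ be the union of the
finitely many $V_j$ with $\lambda_j\geqslant c$. The current $T_1$ is
closed, so $E_{c'}(T_1)$ is analytic of dimension at most one
\cite{Siu}. The generic Lelong number of $T_1$ is $\lambda_j$ along
$V_j$ and zero along any other irreducible curve. Hence $E_{c'}(T_1)$
is the union of $Y$ and a finite set. Lelong numbers are additive, so
$$
Y\subset E_c(T)\subset E_{c'}(T_1)\cup E_{c-c'}(T_0).
$$
Thus $E_c(T)$ is the union of $Y$ and a finite set.

{\it Theorem \ref{T2} is proved.}

\bu We now prove Corollary \ref{Cor}. If $\Sigma$ lies in a compact
curve $V$, then for every $u$ as in (\ref{count}),
$$
\int_{\partial\Delta}d^cu\leqslant\int_\Delta(\omega+dd^cu)
\leqslant\int_V(\omega+dd^cu)=\int_V\omega .
$$
For the converse we use the Hahn--Banach argument familiar from
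\cite{HL83,HL06}. Let $\Lambda$ be the supremum in (\ref{count}). The
distributions $dd^cS$, where $S$ is positive of bidimension $(1,1)$ and
$\langle S,\omega\rangle\leqslant\Lambda$, form a compact convex set.
Suppose that $-dd^c[\Delta]$ does not belong to it. Then there is a
smooth real function $u$ such that
$$
-\int_{\partial\Delta}d^cu<\inf_S\,\langle S,dd^cu\rangle=-\Lambda t_0,
$$
where $t_0$ is the least nonnegative number with
$t_0\omega+dd^cu\geqslant0$. For $t$ slightly greater than $t_0$, the
function $u/t$ contradicts the definition of $\Lambda$. So
$T=S+[\Delta]$ is pluriharmonic for some $S$. By Theorem \ref{T2},
$E_1(T)$ is a compact analytic set of dimension at most one. It
contains $\Delta$, and hence $\Sigma$. This proves the corollary.

\bu For $p\geqslant2$ we have not proved that the sets $E_c(T_0)$ are
analytic. For these bidimensions, Theorem \ref{T1} settles problem
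{\bf ii} only, and we leave problem {\bf iii} open on non-K\"ahler
manifolds.

\end{document}
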